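\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{On regularity and well-posedness in the energy space for the Boussinesq-Navier-Stokes systems with arbitrary fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 2D systems
\begin{equation*}
\begin{split}
\partial_t u+u\cdot\nabla u+\nabla p+|D|^\alpha u&=\theta e_2,\\
\partial_t\theta+u\cdot\nabla\theta+|D|^\beta\theta&=0,
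\end{split}
\end{equation*}
with $\operatorname{div}u=0$, for all $0<\alpha,\beta<1$ and for data which are only in $L^2$. The whole supercritical range $\alpha+\beta<1$ is included. Every Leray-Hopf solution is shown to be smooth after a time given explicitly by the $L^2$ norms of the data. We also prove that smoothness is stable in the energy norm: all Leray-Hopf solutions starting $L^2$-close to a global smooth solution are smooth after a short initial layer. This yields global smooth solutions with large data for supercritical exponents depending on the data. It also yields global well-posedness, with instantaneous smoothing, for a dense $G_\delta$ set of $L^2$ data whenever Schwartz data do not blow up.
\end{abstract}

\section{Introduction}

We consider the two-dimensional Boussinesq equations with fractional dissipation
\begin{equation}\label{B}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla p+|D|^\alpha u=\theta e_2,\qquad (t,x)\in\R^+\times\R^2,\\
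\partial_t\theta+u\cdot\nabla\theta+|D|^\beta\theta=0,\\
\operatorname{div}u=0,\\
u|_{t=0}=u^0,\quad\theta|_{t=0}=\theta^0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $\theta$ the temperature, $p$ the pressure, $e_2=(0,1)$, and $|D|^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. The equations describe a fluid driven by buoyancy. Without dissipation, singularities can form in finite time under the action of a regular force \cite{CLM,AB}. The basic question is how much regularity the two dissipative terms restore.

One full Laplacian is enough for global regularity, by the works of Chae \cite{Chae} and Hou-Li \cite{HL}. Hmidi-Keraani-Rousset \cite{HKR1,HKR2} showed that a dissipation of order one in either equation suffices. Miao-Xue \cite{MX} took up the case in which both orders are below one. They pointed out the role of the line $\alpha+\beta=1$, now called critical, and proved global well-posedness for rough data in a region above this line with $\alpha>\frac{6-\sqrt6}{4}$. After many improvements, among them \cite{CV,JMWZ,SW,WXXY}, smooth decaying data are known to give global smooth solutions in each of the following cases:
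\begin{equation}\label{known}
\begin{array}{lll}
\alpha+\beta>1,&\frac23<\alpha<1&\text{(Stefanov-Wu-Xu-Ye \cite{SWXY})},\\[3pt]
\beta\ge\frac{4-2\alpha}{4+\alpha},&0<\alpha\le\sqrt{13}-3&\text{(Stefanov-Wu-Xu-Ye \cite{SWXY2})},\\[3pt]
\alpha+\beta=1,&\frac{\sqrt{57}-5}{4}<\alpha<1&\text{(Li-Wu-Xu-Ye \cite{LWXY})}.
\end{array}
\end{equation}
The last result holds for all data in $H^s$ with $s>2$.

Much less is known in the supercritical range $\alpha+\beta<1$. For large smooth data, Jiu-Wu-Yang \cite{JWY} obtained weak solutions which become regular after some time when $\alpha$ is close to $1$, and Wu-Xu-Xue-Ye \cite{WXXY} reached $\alpha>\frac{10}{13}$. These works estimate the combination $\omega-|D|^{-\alpha}\partial_1\theta$ used in \cite{MX}, where $\omega=\operatorname{curl}u$. They then treat the temperature like a supercritical quasi-geostrophic scalar, for which eventual regularity is due to Silvestre, Dabkowski and Kiselev \cite{Sil,Dab,Kis}. This requires a strong dissipation in the velocity equation and a bounded temperature.

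It is natural to ask what remains true for arbitrary exponents and arbitrary data of finite energy. Leray's argument \cite{Leray} for eventual regularity finds a time at which the dissipation norm is small, and applies a small data theorem from that time on. Here the dissipation controls $u$ in $\dot H^{\alpha/2}$, while the scaling invariant space for the velocity equation is $\dot H^{2-\alpha}$. That argument would thus need $\alpha\ge\frac43$. In addition, the bound on the kinetic energy grows like $t^2$ because of the buoyancy.

We write $U=(u,\theta)$, and let $\cH$ be the space of such pairs in $L^2(\R^2)$ with $\operatorname{div}u=0$. An \emph{admissible solution} is either a Leray-Hopf solution or a vanishing viscosity limit; see Definition \ref{def}. We say that $U$ is \emph{smooth on} $]\tau,T[$ if, for every $m$, it belongs to $C^\infty(]\tau,T[,H^m)$ and is bounded in $H^m$ on $[\tau',T'[$ whenever $\tau<\tau'<T'\le T$ and $T'<\infty$. Our main results are the next two theorems.

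\begin{theorem}\label{thm1}
Let $\alpha,\beta\in]0,1[$ and $U^0\in\cH$. Then \eqref{B} has a global admissible solution. Moreover, every admissible solution on $[0,T[$, $T\le\infty$, is smooth on $]T_*,T[$, where
\begin{equation}\label{Tstar}
T_*:=C_0\max_{\sigma\in\{\alpha,\beta\}}\max\Big\{\big(C_0\norm{u^0}_{L^2}\big)^{\frac{\sigma}{2-\sigma}},\ \big(C_0\norm{\theta^0}_{L^2}\big)^{\frac{\sigma}{2-2\sigma}}\Big\}.
\end{equation}
With $N(t):=\max\{t^{-1/\alpha},t^{-1/\beta}\}$, we have for $t\in]T_*,T[$ and $m\in\mathbb N$
\begin{equation}\label{decay}
\norm{\nabla^m u(t)}_{L^2}+N(t)^{-\frac{\alpha+\beta}2}\norm{\nabla^m\theta(t)}_{L^2}
\le C_mN(t)^m\big(\norm{u^0}_{L^2}+t\norm{\theta^0}_{L^2}\big).
\end{equation}
The constants depend on $(\alpha,\beta)$ only through a positive lower bound for $\min\{\alpha,\beta\}$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha,\beta\in]0,1[$ and $\delta:=\min\{\alpha,\beta\}$. Let $\bar U\in C(\R^+,H^s)$, $s>2$, be a global solution of \eqref{B}. There exist $\varepsilon_1,M>0$ with the following property. If $0<\varepsilon\le\varepsilon_1$, and $U$ is an admissible solution on $[0,T[$, $T\le\infty$, with exponents $(\alpha',\beta')$ and datum $U^0$ such that
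\[
|\alpha'-\alpha|+|\beta'-\beta|+\norm{U^0-\bar U(0)}_{L^2}\le\varepsilon,
\]
then $U$ is smooth on $]M\varepsilon^{\frac{\delta}{2-\delta}},T[$.
\end{theorem}

The perturbation in Theorem \ref{thm2} is measured in a supercritical norm, and its critical norms may be infinite. We deduce two global well-posedness results.

\begin{theorem}\label{thm3}
\begin{enumerate}[(1)]
\item Let $U^0\in\cH\cap H^s$, $s>2$, be of any size. The set of $(\alpha,\beta)\in]0,1[^2$ for which \eqref{B} has a solution in $C(\R^+,H^s)$ is open. Hence it contains a neighborhood of the critical segment in \eqref{known}, and in particular it contains pairs with $\alpha+\beta<1$.
\item Let $\alpha,\beta\in]0,1[$ be such that every Schwartz datum in $\cH$ gives a solution in $C(\R^+,H^3)$, as happens in all the cases \eqref{known}. Then there is a dense $G_\delta$ set $\mathcal G\subset\cH$ such that, for $U^0\in\mathcal G$, system \eqref{B} has exactly one global weak solution. This solution belongs to $C(\R^+,L^2)$ and is smooth on $]0,\infty[$. If $U_n^0\to U^0$ in $\cH$, any global weak solutions with data $U_n^0$ converge to it in $L^\infty_{loc}(\R^+,L^2)$.
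\end{enumerate}
\end{theorem}

\begin{remark}
The first case in \eqref{known} contains the region of \cite{MX}, where the data satisfy $u^0\in H^1\cap\dot W^{1,p}$ and $\theta^0\in H^{1-\alpha}\cap B^{1-\alpha}_{\infty,1}$. A typical element of $\mathcal G$ lies in no $H^\sigma$ with $\sigma>0$, since the union of these spaces is meagre in $L^2$. When $\alpha=\beta$, formula \eqref{Tstar} is consistent with the exact scaling of \eqref{B}.
\end{remark}

\begin{remark}
For general data we do not exclude singularities in $[0,T_*]$, and the neighborhood in Theorem \ref{thm3}(1) depends on the datum. Thus we do not settle global regularity for all smooth data on the rest of the critical line, or for any fixed supercritical pair.
\end{remark}

The proofs use neither the vorticity nor an $L^\infty$ bound on $\theta$. Let $X_k$ be the energy carried by the frequencies above $k$. If we subtract the exact energy balance of the low frequencies from the energy inequality, we find for large $k$ an inequality of the form
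\[
\frac{\mathrm d}{\mathrm dt}X_k+\frac12k^\delta X_k\lesssim\Big(\norm{\nabla P_{k/4}U}_{L^\infty}+k^2X_{k/4}^{1/2}\Big)X_{k/4},
\]
where $P_k$ is the projection on $|\xi|\le k$. No derivative of the rough part of the solution appears on the right. Suppose that the bracket is small compared with $k^\delta$ at one frequency. After a time of order $k^{-\delta}$, the quantity $X_k$ is then a small fraction of $X_{k/4}$, and the same smallness holds at the frequency $4k$. The successive waiting times are summable, so all the frequencies are controlled in finite time. This gives a regularity criterion which involves a single frequency (Proposition \ref{crit}). Theorem \ref{thm1} follows by applying it at the frequency $k\approx N(t)$, which decreases fast enough to compensate for the growth of the energy. Theorem \ref{thm2} follows by applying it at a high frequency.

Our estimate of the energy flux is of the type introduced in \cite{CET,CCFS}. Frequency localized regularity criteria for the Navier-Stokes equations can be found in \cite{CS,Luo}. The category argument for uniqueness goes back to Lions \cite{Lions}, who used it for the 2D Euler equations; the smoothness in Theorem \ref{thm3}(2) comes from Theorem \ref{thm2}. Theorem \ref{thm3}(1) is in the spirit of the result of Coti Zelati-Vicol \cite{CZV} on the quasi-geostrophic equation.

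Section 2 fixes the notation and the notions of solution. Section 3 contains the commutator and flux estimates. The theorems are proved in Section 4, and two technical lemmas are left to Section 5.

\section{Preliminaries}

\subsection{Notations}

\noindent$\bullet$ $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $L^2(\R^2)$. All functions are real valued.

\noindent$\bullet$ $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$.

\noindent$\bullet$ $\mathbb P$ is the Leray projector, and $B_R$ is the ball of radius $R$ centered at the origin.

\noindent$\bullet$ We set $\delta:=\min\{\alpha,\beta\}$ and $d(k):=\min\{k^\alpha,k^\beta\}$. The function $d$ is an increasing bijection of $]0,\infty[$, and
\begin{equation}\label{d}
d(4k)\ge4^\delta d(k),\qquad d(k)\le k^{\frac{\alpha+\beta}2}.
\end{equation}

\subsection{Frequency cut-offs}

For $k>0$, let $P_k$ be the Fourier projection on $\{|\xi|\le k\}$. Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. We define
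\[
S_k:=\chi(D/k),\qquad [f]_k^2:=\langle(1-S_k)f,f\rangle .
\]
Then $[\cdot]_k$ is a seminorm. Comparing the symbols, we see that
\begin{equation}\label{tails}
[f]_{4k}\le\norm{(1-P_k)f}\le[f]_k\le\norm{(1-P_{k/2})f}\le\norm f .
\end{equation}
We use Bernstein's inequality in the form
\begin{equation}\label{bern}
\norm{\nabla f}_{L^\infty}\lesssim k^2\norm f\qquad\text{if } f=P_kf .
\end{equation}

\subsection{Weak and strong solutions}

For $0<\eta\le1$ consider the system
\begin{equation}\label{Beta}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p+|D|^\alpha u-\eta\Delta u=\theta e_2,\qquad\operatorname{div}u=0,\\
\partial_t\theta+u\cdot\nabla\theta+|D|^\beta\theta-\eta\Delta\theta=0,\qquad U|_{t=0}=P_{1/\eta}U^0 .
\end{cases}
\end{equation}
It has a unique global solution $U_\eta$, smooth in time with values in every $H^m$. This is the classical theory of the fully viscous 2D system \cite{CD}; the fractional terms have a good sign in all the $H^m$ estimates. We call $U_\eta$ a \emph{regularized solution}.

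\begin{definition}\label{def}
A \emph{weak solution} of \eqref{B} on $[0,T[$ is a weakly continuous map $U:[0,T[\to\cH$ with $U(0)=U^0$, which solves
\[
\partial_tu+\mathbb P\operatorname{div}(u\otimes u)+|D|^\alpha u=\mathbb P(\theta e_2),\qquad
\partial_t\theta+\operatorname{div}(u\theta)+|D|^\beta\theta=0
\]
in the sense of $H^{-3}$-valued distributions, and satisfies
\begin{align}
\norm{\theta(t)}^2+2\int_{t'}^t\big\||D|^{\frac\beta2}\theta\big\|^2\dd\tau&\le\norm{\theta(t')}^2,\label{E1}\\
\norm{u(t)}^2+2\int_{t'}^t\big\||D|^{\frac\alpha2}u\big\|^2\dd\tau&\le\norm{u(t')}^2+2\int_{t'}^t\langle\theta e_2,u\rangle\dd\tau\label{E2}
\end{align}
for $t'=0$ and all $t\in[0,T[$.

It is a \emph{Leray-Hopf solution} if \eqref{E1}-\eqref{E2} also hold for almost every $t'$ and all $t\in[t',T[$. It is a \emph{vanishing viscosity limit} if, along some sequence $\eta\to0$, we have $U_\eta(t)\rightharpoonup U(t)$ in $L^2$ for every $t$. It is \emph{admissible} if it is of one of these two kinds.
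\end{definition}

We keep both classes because, on the whole plane, we do not know that vanishing viscosity limits satisfy \eqref{E2} for almost every $t'$. Since $L^1(\R^2)\subset H^{-2}$, a weak solution is locally Lipschitz in time with values in $H^{-3}$. Weak and regularized solutions satisfy, by \eqref{E1}-\eqref{E2} with $t'=0$,
\begin{equation}\label{basic}
\norm{\theta(t)}\le\norm{\theta^0},\qquad\norm{u(t)}\le\norm{u^0}+t\norm{\theta^0}.
\end{equation}
If a weak solution is locally bounded in every $H^m$ on a time interval, the equations show that it is $C^\infty$ there with values in every $H^m$.

A \emph{strong solution} is a solution in $C([0,T[,H^s)$ with $s>2$. It belongs to $C^1([0,T[,H^{s-1})$ and satisfies \eqref{E1}-\eqref{E2} with equality, so it is a Leray-Hopf solution. We recall the local theory (see \cite{CN,MB}), in which the dissipative terms enter only through their sign.

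\begin{proposition}\label{local}
Let $U^0\in\cH\cap H^s$, $s>2$. Then \eqref{B} has a unique maximal strong solution. Its lifespan is bounded below by some $T_0>0$ which depends only on $s$ and $\norm{U^0}_{H^s}$. If the lifespan is finite, the solution is unbounded in $H^s$.
\end{proposition}

\section{Energy flux and commutators}

We start with an elementary commutator estimate.

\begin{lemma}\label{comm}
Let $v$ be a bounded Lipschitz vector field, $g\in L^2$ and $k>0$. Then
\[
\Big|\int g\;v\cdot\nabla S_kg\dd x\Big|\lesssim\norm{\nabla v}_{L^\infty}\norm g^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{comm}]
We have $S_kg=h_k\star g$, where $h_k=k^2h(k\,\cdot)$ and $h$ is an even Schwartz function. Since $\nabla h_k$ is odd, the integral equals
\[
\frac12\iint g(x)g(y)\,\big(v(x)-v(y)\big)\cdot\nabla h_k(x-y)\dd x\dd y .
\]
The $L^1$ norm of $|x||\nabla h_k(x)|$ is independent of $k$, and Young's inequality concludes the proof.
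\end{proof}

For a divergence-free $v\in L^2$ and a scalar $f\in L^2$, define the flux
\[
\Pi_k(v,f):=\int f\;v\cdot\nabla S_kf\dd x .
\]
The next proposition shows that it is at least quadratic in the high frequencies, and that the low frequencies enter only through their gradients.

\begin{proposition}\label{flux}
Write $f_L:=P_{k/4}f$ and $f_H:=f-f_L$, and likewise for $v$. Then
\[
|\Pi_k(v,f)|\lesssim\norm{\nabla v_L}_{L^\infty}\norm{f_H}^2+\norm{\nabla f_L}_{L^\infty}\norm{v_H}\norm{f_H}+k^2\norm{v_H}\norm{f_H}^2 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{flux}]
We have $S_kf=f_L+S_kf_H$. The functions $f_L^2$ and $f_L\,S_kf_H$ belong to $H^1$, so their gradients are orthogonal to $v$. Therefore
\begin{align*}
\Pi_k(v,f)&=\int\big((1-S_k)f_H\big)\,v\cdot\nabla f_L\dd x+\int f_H\,v_L\cdot\nabla S_kf_H\dd x+\int f_H\,v_H\cdot\nabla S_kf_H\dd x\\
&=:\mathrm I+\mathrm{II}+\mathrm{III}.
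\end{align*}

$\bullet$ \textit{Estimation of} I. The spectrum of $v_L\cdot\nabla f_L$ lies in $\{|\xi|\le k/2\}$, where the symbol of $1-S_k$ vanishes. So $v$ can be replaced by $v_H$, and $|\mathrm I|\le\norm{f_H}\norm{v_H}\norm{\nabla f_L}_{L^\infty}$.

$\bullet$ \textit{Estimation of} II. Lemma \ref{comm} gives $|\mathrm{II}|\lesssim\norm{\nabla v_L}_{L^\infty}\norm{f_H}^2$.

$\bullet$ \textit{Estimation of} III. By \eqref{bern}, $|\mathrm{III}|\le\norm{f_H}\norm{v_H}\norm{\nabla S_kf_H}_{L^\infty}\lesssim k^2\norm{v_H}\norm{f_H}^2$.
\end{proof}

We now fix a base frequency $K>0$. In order to absorb the buoyancy at all frequencies above $K$, we put a weight on the temperature:
\begin{equation}\label{V}
\mu:=4K^{-\alpha-\beta},\qquad V:=(u,\sqrt\mu\,\theta),\qquad X_k(t):=[V(t)]_k^2=[u(t)]_k^2+\mu[\theta(t)]_k^2 .
\end{equation}

\begin{proposition}\label{tail}
Let $U$ be a Leray-Hopf or regularized solution on $[0,T[$, and let $k\ge K$. For almost every $t'$ and all $t\in[t',T[$,
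\begin{equation}\label{tailineq}
X_k(t)+\frac{d(k)}2\int_{t'}^tX_k\dd\tau\le X_k(t')+C\int_{t'}^t\Big(\norm{\nabla P_{k/4}V}_{L^\infty}+k^2X_{k/4}^{1/2}\Big)X_{k/4}\dd\tau,
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{tail}]
Let $U$ be a Leray-Hopf solution. The symmetric form $\langle S_k\cdot,\cdot\rangle$ is continuous on $H^{-3}$, and $U$ is locally Lipschitz with values in this space. Hence $\langle S_k\theta,\theta\rangle$ and $\langle S_ku,u\rangle$ are locally Lipschitz in time. As $S_ku$ is divergence-free, the equations give almost everywhere
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\langle S_k\theta,\theta\rangle+\langle S_k|D|^\beta\theta,\theta\rangle&=\Pi_k(u,\theta),\\
\frac12\frac{\mathrm d}{\mathrm dt}\langle S_ku,u\rangle+\langle S_k|D|^\alpha u,u\rangle&=\sum_{i=1}^2\Pi_k(u,u^i)+\langle S_k\theta\,e_2,u\rangle .
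\end{align*}
We integrate these identities over $[t',t]$, multiply them by $2$, and subtract them from \eqref{E1} and \eqref{E2}. The symbol of $1-S_k$ is nonnegative and supported in $|\xi|\ge k/2$, where $2|\xi|^\alpha\ge k^\alpha$ and $2|\xi|^\beta\ge k^\beta$. Also $|\langle(1-S_k)\theta\,e_2,u\rangle|\le[u]_k[\theta]_k$. Adding the velocity inequality to $\mu$ times the temperature inequality, we get
\begin{multline*}
X_k(t)+\int_{t'}^t\big(k^\alpha[u]_k^2+\mu k^\beta[\theta]_k^2\big)\dd\tau\\
\le X_k(t')+2\int_{t'}^t\Big([u]_k[\theta]_k+\sum_{i=1}^2|\Pi_k(u,u^i)|+|\Pi_k(u,\sqrt\mu\,\theta)|\Big)\dd\tau .
\end{multline*}
Since $k\ge K$, we have $\mu\ge4k^{-\alpha-\beta}$, and so
\[
2[u]_k[\theta]_k\le\tfrac12k^\alpha[u]_k^2+2k^{-\alpha}[\theta]_k^2\le\tfrac12\big(k^\alpha[u]_k^2+\mu k^\beta[\theta]_k^2\big).
\]
The remaining half of the dissipation is at least $\frac12d(k)X_k$. In the three fluxes all the arguments are components of $V$, and $\norm{(1-P_{k/4})V}^2\le X_{k/4}$ by \eqref{tails}. Proposition \ref{flux} now gives \eqref{tailineq}.

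For a regularized solution the same computation starts from the energy equalities. It produces the additional term $2\eta\int_{t'}^t[\nabla V]_k^2\dd\tau\ge0$ on the left, which we drop.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\subsection{A priori estimates}

The key step is the following criterion. We set
\[
L:=2\log2\,\sum_{n\ge1}(11+2\delta n)\,4^{-\delta n}.
\]
Then $L\ge1$, and $L$ stays bounded when $\delta$ stays away from $0$.

\begin{proposition}\label{crit}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $U$ be a Leray-Hopf or regularized solution on $[0,b[$, let $K>0$, and let $V$ be given by \eqref{V}. Assume that
\begin{equation}\label{small}
\sup_{0<t<b}\Big(\norm{\nabla P_KV(t)}_{L^\infty}+K^2[V(t)]_K\Big)\le\varepsilon_0\,d(K).
\end{equation}
Then for $L/d(K)\le t<b$ and $m\in\mathbb N$,
\begin{equation}\label{concl}
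\norm{\nabla^mV(t)}\le C_mK^m\sup_{0<\tau<b}\norm{V(\tau)},
\end{equation}
where $C_m$ depends only on $m$ and on a positive lower bound for $\delta$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{crit}]
We may assume $b>L/d(K)$. For $n\ge0$ set
\[
k_n:=4^nK,\qquad E_n:=2^{-5n-\delta n(n+1)/2}E_0,\qquad\text{where}\quad E_0:=\sup_{0<t<b}[V(t)]_K .
\]
Define the rates $\lambda_n$ and the times $t_n$ by
\[
\lambda_n:=\tfrac12\,4^{\delta n}d(K),\qquad t_0:=0,\qquad t_n:=t_{n-1}+\frac{(11+2\delta n)\log2}{\lambda_n}.
\]
The times $t_n$ increase strictly to $L/d(K)$. We claim that
\begin{equation}\label{ind}
[V(t)]_{k_n}\le E_n\qquad\text{for all }t\in]t_n,b[ .
\end{equation}
This is clear for $n=0$. Let $n\ge1$, and assume the claim for the indices $0,\dots,n-1$.

$\bullet$ \textit{Step 1: Estimation of the low frequencies on $]t_{n-1},b[$.}

For $0\le j\le n-2$, the estimates \eqref{bern}, \eqref{tails} and the induction hypothesis give
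\[
\norm{\nabla(P_{k_{j+1}}-P_{k_j})V}_{L^\infty}\lesssim k_{j+1}^2[V]_{k_j}\le k_{j+1}^2E_j .
\]
For every $j\ge0$ we have $k_{j+1}^2E_j\le16\cdot2^{-j}K^2E_0$. Hence, by \eqref{small},
\[
\norm{\nabla P_{k_{n-1}}V}_{L^\infty}+k_n^2[V]_{k_{n-1}}\lesssim\norm{\nabla P_KV}_{L^\infty}+\sum_{j=0}^{n-1}k_{j+1}^2E_j\lesssim\varepsilon_0\,d(K).
\]
The constant here does not depend on $n$.

$\bullet$ \textit{Step 2: Estimation of $X_{k_n}$.}

By \eqref{d} we have $\frac12d(k_n)\ge\lambda_n$. Proposition \ref{tail} and Step 1 thus give, for almost every $t'\in]t_{n-1},b[$ and all $t\in[t',b[$,
\[
X_{k_n}(t)+\lambda_n\int_{t'}^tX_{k_n}\dd\tau\le X_{k_n}(t')+C_*\varepsilon_0\,d(K)E_{n-1}^2\,(t-t'),
\]
with an absolute constant $C_*$. On $]t_{n-1},b[$ we also have $X_{k_n}\le X_{k_{n-1}}\le E_{n-1}^2$, by \eqref{tails}. Lemma \ref{gron} in the appendix yields
\[
X_{k_n}(t)\le\Big(e^{-\lambda_n(t-t_{n-1})}+2C_*\varepsilon_0\,4^{-\delta n}\Big)E_{n-1}^2,\qquad t\in]t_{n-1},b[ .
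\]
We choose $\varepsilon_0:=2^{-12}/C_*$. For $t>t_n$, each of the two terms in the bracket is at most $2^{-11}4^{-\delta n}$. Since $E_n^2=2^{-10}4^{-\delta n}E_{n-1}^2$, this proves \eqref{ind}.

$\bullet$ \textit{Step 3: Estimation of the Sobolev norms.}

If $L/d(K)\le t<b$, then \eqref{ind} holds at time $t$ for all $n$. Therefore
\[
\norm{\nabla^mV(t)}\le K^m\norm{V(t)}+\sum_{n\ge0}k_{n+1}^mE_n
\le K^m\Big(\norm{V(t)}+E_0\sum_{n\ge0}4^{m(n+1)}2^{-\delta n(n+1)/2}\Big).
\]
The series converges for every $m$, and $E_0\le\sup_\tau\norm{V(\tau)}$. This gives \eqref{concl}.
\end{proof}

\begin{proof}[Proof of the regularity part of Theorem \ref{thm1}]
Let $U$ be a Leray-Hopf or regularized solution on $[0,T[$, and fix $t\in]T_*,T[$. We apply Proposition \ref{crit} with $b:=\min\{2t,T\}$ and with $K$ defined by
\[
d(K)=L/t .
\]
Then $N(t)\le K\le L^{1/\delta}N(t)$. By \eqref{d}, $\sqrt\mu\le2/d(K)\le2t$. So \eqref{basic} gives
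\begin{equation}\label{Vbound}
\sup_{0<\tau<b}\norm{V(\tau)}\le\norm{u^0}+4t\norm{\theta^0}.
\end{equation}
Let $\sigma\in\{\alpha,\beta\}$ be such that $d(K)=K^\sigma$. By \eqref{bern}, \eqref{tails} and \eqref{Vbound}, the left side of \eqref{small}, divided by $d(K)$, is at most
\[
CK^{2-\sigma}\big(\norm{u^0}+4t\norm{\theta^0}\big)
=C\Big(\frac Lt\Big)^{\frac{2-\sigma}\sigma}\norm{u^0}+4CL\Big(\frac Lt\Big)^{\frac{2-2\sigma}\sigma}\norm{\theta^0}.
\]
Both exponents are positive because $\sigma<1$. If $C_0\ge L$, the definition \eqref{Tstar} and the inequality $t>T_*$ bound this quantity by $C(1+4L)/C_0$. So \eqref{small} holds once $C_0\ge\max\{L,C(1+4L)/\varepsilon_0\}$. As $t=L/d(K)<b$, the estimates \eqref{concl} and \eqref{Vbound} give \eqref{decay}.

For regularized solutions the bound \eqref{decay} is uniform in $\eta$. It therefore passes to every vanishing viscosity limit by weak lower semicontinuity. Smoothness on $]T_*,T[$ follows in both cases.
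\end{proof}

\subsection{Uniqueness and stability}

We first record the relative energy estimate, allowing for a change of exponents.

\begin{proposition}\label{ws}
Let $\bar U\in C([0,\bar T],H^s)$, $s>2$, solve \eqref{B} with exponents $(\alpha,\beta)$. Let $U$ be a weak solution (in which case we put $\eta=0$) or a regularized solution on $[0,T[$, with exponents $\alpha',\beta'\in[\delta/2,1[$. Then for $t\in[0,\bar T]\cap[0,T[$,
\[
\norm{U(t)-\bar U(t)}\le A\Big(\norm{U(0)-\bar U(0)}+|\alpha'-\alpha|+|\beta'-\beta|+\eta\Big),
\]
where $A$ depends only on $\delta$, $s$, $\bar T$ and $\sup_{[0,\bar T]}\norm{\bar U}_{H^s}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{ws}]
The pair $\bar U$ solves the same system as $U$, with the additional force
\[
F:=\Big(\big(|D|^{\alpha'}-|D|^\alpha-\eta\Delta\big)\bar u,\ \big(|D|^{\beta'}-|D|^\beta-\eta\Delta\big)\bar\theta\Big).
\]
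The mean value theorem gives $\big||\xi|^{\alpha'}-|\xi|^\alpha\big|\le C_\delta|\alpha'-\alpha|(1+|\xi|^2)$, and the same holds for $\beta$. Hence
\[
\norm F\le C_\delta\big(|\alpha'-\alpha|+|\beta'-\beta|+\eta\big)\norm{\bar U}_{H^2}.
\]
We can use $\bar U$ as a test function in the equations for $U$. Indeed, one tests with $P_k\bar U$ and lets $k\to\infty$, noting that $P_k\bar U\to\bar U$ in $C([0,\bar T],H^s)\cap C^1([0,\bar T],L^2)$ and that $H^s\subset W^{1,\infty}$. This gives an identity for $\langle U(t),\bar U(t)\rangle$.

Set $W=(w,\vartheta):=U-\bar U$. The cubic terms in this identity are
\[
\int(w\cdot\nabla\bar U)\cdot U\dd x=\int(w\cdot\nabla\bar U)\cdot W\dd x,
\]
since $\operatorname{div}w=0$. We add the energy inequalities for $U$ from time $0$ (the energy equalities if $\eta>0$) to the energy equalities for $\bar U$, and subtract twice the identity. The dissipative terms combine into a nonnegative quadratic form in $W$, and we are left with
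\begin{align*}
\norm{W(t)}^2&\le\norm{W(0)}^2+2\int_0^t\Big(\langle\vartheta e_2,w\rangle-\langle w\cdot\nabla\bar U,W\rangle-\langle F,W\rangle\Big)\dd\tau\\
&\le\norm{W(0)}^2+\int_0^t\Big(C\big(1+\norm{\nabla\bar U}_{L^\infty}\big)\norm W^2+\norm F^2\Big)\dd\tau .
\end{align*}
Gronwall's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\varepsilon_1\le\frac12\min\{\alpha,\beta,1-\alpha,1-\beta\}$. Then $(\alpha',\beta')$ stays in a compact subset of $]0,1[^2$, and $\norm{U^0}$ is bounded. So the constant $L$ and the time $T_*$ associated with $(\alpha',\beta',U^0)$ satisfy $L\le\bar L$ and $T_*\le\bar T-1$, for some $\bar L$ and $\bar T$ depending only on $(\alpha,\beta,\bar U)$. Theorem \ref{thm1} takes care of the times $t>\bar T-1$. It remains to work on $[0,b[$, where $b:=\min\{T,\bar T\}$.

Let $U$ be a Leray-Hopf solution, or a regularized solution with $\eta$ so small that $\eta+\norm{(1-P_{1/\eta})U^0}\le\varepsilon$. By Proposition \ref{ws},
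\[
\sup_{[0,b[}\norm{U-\bar U}\le2A\varepsilon .
\]
Let $K\ge1$. We define $V$ and $d$ with the exponents $(\alpha',\beta')$, so that $\sqrt\mu\le2$. We write $U=\bar U+(U-\bar U)$, and use \eqref{bern}, \eqref{tails} and the embedding $H^s\subset W^{1,\infty}$. This gives
\[
\sup_{[0,b[}\Big(\norm{\nabla P_KV}_{L^\infty}+K^2[V]_K\Big)\le A_1\big(1+K^2\varepsilon\big),
\]
with $A_1$ independent of $K$ and $\varepsilon$. Now choose
\[
K:=\Big(\frac{\varepsilon_0}{4A_1\varepsilon}\Big)^{\frac1{2-\delta}},\qquad\text{so that}\qquad A_1K^2\varepsilon=\frac{\varepsilon_0}4K^\delta .
\]
If $\varepsilon_1$ is small enough, then $K\ge1$, $A_1\le\frac{\varepsilon_0}4K^\delta$ and $K^\varepsilon\le2$. The last inequality gives $d(K)\ge K^{\delta-\varepsilon}\ge\frac12K^\delta$. Thus \eqref{small} holds.

Proposition \ref{crit} now bounds all the Sobolev norms of $U(t)$, uniformly for
\[
2\bar LK^{-\delta}\le t<b,
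\]
and $2\bar LK^{-\delta}=M\varepsilon^{\delta/(2-\delta)}$ with $M$ independent of $\varepsilon$. The bounds are uniform for small $\eta$, so they also hold for vanishing viscosity limits.
\end{proof}

\subsection{Existence}

By Lemma \ref{exist} in the appendix, every $U^0\in\cH$ gives a global vanishing viscosity limit. This completes the proof of Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Suppose that $U^0$ gives a global strong solution $\bar U$ for the exponents $(\alpha,\beta)$. Let $T_0$ be as in Proposition \ref{local}. In Theorem \ref{thm2}, take $\varepsilon\le\varepsilon_1$ such that $M\varepsilon^{\delta/(2-\delta)}<T_0/2$.

Let $|\alpha'-\alpha|+|\beta'-\beta|\le\varepsilon$, and let $U$ be the maximal strong solution with exponents $(\alpha',\beta')$ and datum $U^0$. It is a Leray-Hopf solution on its interval of existence $[0,T[$, and $T\ge T_0$. If $T$ were finite, Theorem \ref{thm2} would bound $U$ in $H^s$ on $[T_0/2,T[$, which contradicts Proposition \ref{local}. So the set of exponents is open. It contains the critical segment in \eqref{known} by \cite[Theorem 1.1]{LWXY}.

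(2) Let $\mathcal D$ be the set of Schwartz elements of $\cH$, which is dense in $\cH$. For $Z\in\mathcal D$, let $U_Z$ be the global strong solution with datum $Z$. By Proposition \ref{ws} and Theorem \ref{thm2}, for each integer $j\ge1$ there is an open ball $\mathcal B_j(Z)\subset\cH$, centered at $Z$, such that
\begin{enumerate}[(a)]
\item every global weak solution $U$ with datum in $\mathcal B_j(Z)$ satisfies $\sup_{[0,j]}\norm{U-U_Z}\le1/j$;
\item every global admissible solution with datum in $\mathcal B_j(Z)$ is smooth on $]1/j,\infty[$.
\end{enumerate}
By Baire's theorem,
\[
\mathcal G:=\bigcap_{j\ge1}\ \bigcup_{Z\in\mathcal D}\mathcal B_j(Z)
\]
is a dense $G_\delta$ subset of $\cH$.

Let $U^0\in\mathcal G$, and choose $Z_j\in\mathcal D$ with $U^0\in\mathcal B_j(Z_j)$. Theorem \ref{thm1} provides a global admissible solution $U$ with datum $U^0$. It is smooth on $]0,\infty[$ by (b). By (a), any global weak solution with datum $U^0$ is the locally uniform limit in $L^2$ of the sequence $U_{Z_j}$. Hence it equals $U$, and $U\in C(\R^+,L^2)$.

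Finally, let $U_n^0\to U^0$, and let $U_n$ be global weak solutions with data $U_n^0$. For fixed $j$ and large $n$ we have $U_n^0\in\mathcal B_j(Z_j)$. Then (a) gives $\sup_{[0,j]}\norm{U_n-U}\le2/j$, which proves the last assertion.
\end{proof}

\section{Appendix: Technical lemmas}

\begin{lemma}\label{gron}
Let $\lambda>0$ and $G\ge0$, and let $X:]a,b[\to[0,\bar X]$ be measurable. Assume that
\[
X(t)+\lambda\int_{t'}^tX\dd\tau\le X(t')+G\,(t-t')
\]
for almost every $t'\in]a,b[$ and all $t\in[t',b[$. Then $X(t)\le e^{-\lambda(t-a)}\bar X+G/\lambda$ for all $t\in]a,b[$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{gron}]
Take $t=t'+h$, divide by $h$ and let $h\to0^+$. This gives $X'+\lambda X\le G$ in the sense of distributions. The convolution $X_\rho$ of $X$ with a nonnegative mollifier supported in $[-\rho,\rho]$ satisfies the same inequality on $]a+\rho,b-\rho[$, and $X_\rho\le\bar X$. Hence $X_\rho(t)\le e^{-\lambda(t-a-\rho)}\bar X+G/\lambda$. Letting $\rho\to0$, we get the conclusion for almost every $t$.

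For an arbitrary $t$, we use $X(t)\le X(t')+G(t-t')$ along a sequence $t'\uparrow t$ of times at which both the hypothesis and the conclusion hold.
\end{proof}

\begin{lemma}\label{exist}
Let $\alpha,\beta\in]0,1[$ and $U^0\in\cH$. There exist a sequence $\eta\to0$ and a global weak solution $U$ of \eqref{B} such that $U_\eta(t)\rightharpoonup U(t)$ in $L^2$ for every $t\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{exist}]
For every finite $T$, the family $U_\eta$ is bounded in $L^\infty([0,T],L^2)\cap L^2([0,T],H^{\delta/2})$, and $\partial_tU_\eta$ is bounded in $L^\infty([0,T],H^{-3})$. By the Arzel\`a-Ascoli and Aubin-Lions theorems, there are a sequence $\eta\to0$ and a weakly continuous $U$ such that $U_\eta(t)\rightharpoonup U(t)$ for every $t$, and $U_\eta\to U$ in $L^2([0,T]\times B_R)$ for all $T$ and $R$.

The products $u_\eta\otimes u_\eta$ and $u_\eta\theta_\eta$ are bounded in $L^\infty([0,T],L^1)$ and converge locally in $L^1$. The gradient of an $H^3$ function is continuous and tends to zero at infinity. So we can pass to the limit in the equations. Inequality \eqref{E1} with $t'=0$ follows by lower semicontinuity. The same is true of \eqref{E2}, provided that $\theta_\eta\to\theta$ in $L^2([0,T]\times\R^2)$. It is thus enough to show that
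\begin{equation}\label{tight}
\lim_{R\to\infty}\ \limsup_{\eta\to0}\ \sup_{t\le T}\norm{\theta_\eta(t)}_{L^2(\R^2\setminus B_{2R})}=0 .
\end{equation}

Let $\psi^0\in C_c^\infty(\R^2)$, and let $\psi$ solve the linear equation
\[
\partial_t\psi+u_\eta\cdot\nabla\psi+|D|^\beta\psi-\eta\Delta\psi=0,\qquad\psi|_{t=0}=\psi^0 .
\]
The $L^p$ norms of solutions of this equation do not increase \cite{CC}. In particular
\[
\norm{\theta_\eta(t)-\psi(t)}\le\norm{P_{1/\eta}\theta^0-\psi^0}.
\]
Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ on $B_1$ and $\zeta=1$ outside $B_2$, and set $\zeta_R:=\zeta(\cdot/R)$. The pointwise inequality $2\psi|D|^\beta\psi\ge|D|^\beta(\psi^2)$ of \cite{CC} gives, for $R\ge1$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\psi^2\zeta_R\dd x&\le\int\psi^2\big(u_\eta\cdot\nabla\zeta_R-|D|^\beta\zeta_R+\eta\Delta\zeta_R\big)\dd x\\
&\le CR^{-1}\norm{u_\eta}\norm{\psi^0}_{L^4}^2+CR^{-\beta}\norm{\psi^0}^2 .
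\end{align*}
For large $R$ we have $\psi^0\zeta_R=0$. By \eqref{basic}, it follows that $\int\psi^2\zeta_R\dd x\to0$ as $R\to\infty$, uniformly in $\eta$ and in $t\le T$. So the left side of \eqref{tight} is at most $\norm{\theta^0-\psi^0}$, which can be made arbitrarily small.
\end{proof}

\end{document}
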